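# Unitary Schur Sampling of Qudits with $\widetilde O(n\min\{d,\sqrt n\})$ SWAP Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary Schur sampling measures the Young diagram of $n$ qudits of dimension $d$ and keeps the state of the corresponding $\mathrm{SU}(d)$ irrep. Brahmachari, Jakab, Pfister and Marvian recently implemented it to diamond distance $\epsilon$ with $O(n\min\{n,d\}^3\log^2(n/\epsilon))$ pairwise SWAP tests, and asked whether the dependence on $d$ can be improved. We implement the same channel, in the same model, with $n\min\{d,\sqrt n\}\,\mathrm{polylog}(n/\epsilon)$ tests. The dependence on $d$ drops from cubic to linear, and the dimension-independent bound drops from $\widetilde O(n^4)$ to $\widetilde O(n^{3/2})$. The protocol keeps the qudits in antisymmetric and symmetric blocks and decouples them two at a time, in the manner of Jacobi's eigenvalue method. Each two-block step takes a nearly linear number of tests. The same bounds follow for optimal quantum purity amplification.

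## I. Introduction

Many tasks on $n$ identical systems depend only on the part of the state that is unchanged by reordering them. By Schur–Weyl duality, this part consists of a Young diagram $\lambda$ and a state of the $\mathrm{SU}(d)$ irrep labelled by $\lambda$ [1]. *Unitary Schur sampling* (USS) measures the diagram and keeps the irrep state [2]. It underlies spectrum estimation [3] and optimal quantum purity amplification (QPA) [4].

USS can be built from Clebsch–Gordan transforms [2, 5] or from the Fourier transform over $\mathbb S_n$ [1, 6]. The smallest circuit we know of for that Fourier transform has $\widetilde O(n^{5/2})$ gates [7].

A recent line of work uses much simpler operations. For qubits, $2n\ln(n/\epsilon)$ random SWAP tests suffice [8]. For qudits, Brahmachari, Jakab, Pfister and Marvian [9] grow a largest antisymmetric subsystem one qudit at a time, remove it, and repeat. This takes $\widetilde O(n\min\{n,d\}^3)$ SWAP tests. Bene Watts et al. [10] independently used the same growth step to obtain USS with $\widetilde O(n^2d)$ coherent controlled-SWAP gates.

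Here we show that $\widetilde O(n\min\{d,\sqrt n\})$ SWAP tests suffice. Table I compares the bounds.

| Method | Operation counted | Complexity |
|---|---|---|
| Bacon–Chuang–Harrow [5, 6] | gates | $\widetilde O(\min\{n^5,nd^4\})$ |
| Revised Krovi [6] | gates | $\widetilde O(n^4)$ |
| Cervero-Martín et al. [2] | gates | $\widetilde O(nd^4)$ |
| One $\mathbb S_n$ Fourier transform [7] | gates | $\widetilde O(n^{5/2})$ |
| Bene Watts et al. [10] | controlled-SWAPs | $\widetilde O(n^2d)$ |
| Brahmachari et al. [9] | SWAP tests | $\widetilde O(\min\{n^4,nd^3\})$ |
| **This work** | SWAP tests | $\widetilde O(\min\{n^{3/2},nd\})$ |

*Table I. The notation $\widetilde O$ hides polylogarithmic factors, including those in $1/\epsilon$. A SWAP test uses one controlled-SWAP. The last two rows share a model in which pairs are chosen adaptively, and classical control and relabelling are free. The first two rows implement the full Schur transform, which we do not.*

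### A. Overview of Results

**Theorem 1.** *Let $n,d\ge2$, $0<\epsilon<1$ and $\tilde d=\min\{n,d\}$. The channel $\mathcal E_{\rm Schur}$ of Eq. (4) can be implemented to diamond distance $\epsilon$ by pairwise SWAP tests on the $n$ input qudits and classical control. Algorithm 1 uses*
$$O\!\Big(n\,\tilde d\,\log(2\tilde d)\,\min\{\tilde d,\log n\}\,\log^2\frac n\epsilon\Big)$$
*tests. Algorithm 2 uses $n^{3/2}\,\mathrm{polylog}(n/\epsilon)$ tests for every $d$. Both bounds hold on every execution.*

Logarithms included, the first bound never exceeds that of Ref. [9] by more than a constant factor.

Algorithm 1 keeps all qudits in antisymmetric blocks. It repeatedly picks two blocks and performs USS on their union, a step we call an *exchange*. The remaining distance to the target is a sum of nonnegative terms, one for each pair of blocks. On average an exchange reduces this sum by at least the chosen term. The argument is modelled on the analysis of Jacobi's method with random pivots [11], and the analogy comes from Howe duality [12].

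The main difficulty is to exchange two blocks of total size $N$ with $\widetilde O(N)$ tests. We first break them into pairs by the qubit protocol of Ref. [8]. We then rebuild them by running many small optimal cloners in parallel and purifying the result. Each small cloner uses the singlet-and-retry idea of Kazi and Marvian [13].

Algorithm 1 is slow when a few long blocks must be compared with many short ones. Algorithm 2 regroups the short blocks into $O(\sqrt n)$ symmetric blocks. A second kind of exchange then compares a long block with a whole symmetric block, again at nearly linear cost.

From Ref. [9] we take the canonical output state, the use of transposition sums to measure progress, and the hybrid argument for composing approximate subroutines.

## II. Setup

Write $(\mathbb C^d)^{\otimes n}\cong\bigoplus_\lambda\mathcal Q^d_\lambda\otimes\mathcal P_\lambda$, with isotypic projectors $\Pi_\lambda$. The column lengths of $\lambda$ form the partition $\lambda'$. For a set $X$ of qudits, let $\mathcal A_X$ be the span of the permutations of $X$. The operator $P_{uv}$ swaps qudits $u$ and $v$.

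The set $X$ has *shape* $\lambda$ if the state is supported on the $\lambda$-isotypic component of $X$. It has *height* (*width*) at most $h$ if every diagram in the support has at most $h$ rows (columns). A fully antisymmetric set of qudits is called a *column*, and a fully symmetric set is called a *row*. A single qudit is both.

### A. Branching rules

For a sequence $\mu$ of nonnegative integers, define
$$f(\mu)=\sum_i\Big[\binom{\mu_i}2-(i-1)\mu_i\Big].\tag{1}$$
Putting $\mu$ in decreasing order cannot decrease $f$. On partitions of a fixed size, $f$ is strictly increasing in the dominance order $\unrhd$. For a partition, $f$ is the sum of the contents (column index minus row index) of its boxes.

We use three standard facts [14].

- **(R1) Littlewood–Richardson and Pieri rules.** Suppose shapes $\gamma$ on $X$, $\beta$ on $Y$ and $\lambda$ on $X\sqcup Y$ occur together. Then $\gamma,\beta\subseteq\lambda$ and $\lambda_1'\le\gamma_1'+\beta_1'$. If $Y$ is a union of $q$ columns, then $\gamma_i\ge\lambda_i-q$ for all $i$. If $Y$ is a union of $q$ rows, then $\gamma_i'\ge\lambda_i'-q$ for all $i$.
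- **(R2) Young's rule.** A union of columns with sizes $\mu_1\ge\mu_2\ge\cdots$ is supported on shapes with $\lambda'\unrhd\mu$. If $\lambda'=\mu$, antisymmetry of the columns fixes the vector in $\mathcal P_\lambda$ up to a phase.
- **(R3) Transposition sum.** On shape $\lambda$, the operator $C(X)=\sum_{\{u,v\}\subseteq X}P_{uv}$ equals $f(\lambda)=-f(\lambda')$.

### B. Canonical families

Let $A_1,\dots,A_m$ be disjoint columns with sizes $\mu_1\ge\dots\ge\mu_m$ and union $X$. The family is *canonical* if $X$ has shape $\lambda=\mu'$. When the columns occupy consecutive registers, the vector fixed by (R2) is the state $|\eta_\lambda\rangle$ of Ref. [9].

For $i<j$, define on the states of this family
$$D_{ij}=-C(A_i\cup A_j)-f(\mu_i,\mu_j)=\mu_j-\sum_{u\in A_i,\,v\in A_j}P_{uv}.$$
By (R2), the diagram of $A_i\cup A_j$ has column lengths $(\mu_i+e,\mu_j-e)$ for some $0\le e\le\mu_j$. On that component, (R3) gives
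$$D_{ij}=e(\mu_i-\mu_j+e+1)\ge0.\tag{2}$$
Summing the definition over all pairs gives
$$\sum_{i<j}D_{ij}=-C(X)-f(\mu).\tag{3}$$
On shape $\lambda$, the right side is the integer $\Phi=f(\lambda')-f(\mu)$. It lies in $[0,|X|^2]$ and vanishes only if $\mu=\lambda'$. A family is therefore canonical exactly when every $D_{ij}$ annihilates the state. In particular, *every subfamily of a canonical family is canonical*.

### C. SWAP tests

A SWAP test is the measurement $\{(\mathbb I\pm P_{uv})/2\}$. Interchanging its two outcomes amounts to tensoring with the sign representation, which transposes all diagrams. Our proofs concern the irreps $\mathcal P_\lambda$ and do not refer to $d$. Each protocol thus has a *dual* of equal cost, with rows and columns interchanged.

## III. Unitary Schur sampling

As in Ref. [9], the target is
$$\mathcal E_{\rm Schur}(\rho)=\sum_\lambda \mathrm{Tr}_{\mathcal P_\lambda}(\Pi_\lambda\rho\Pi_\lambda)\otimes|\eta_\lambda\rangle\langle\eta_\lambda|\otimes|\lambda\rangle\langle\lambda|_{\rm reg}.\tag{4}$$
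Diamond distance means half the diamond norm of the difference.

A *routine* on $X$ is an instrument with Kraus operators in $\mathcal A_X$. A *task* specifies a promise on the input and a goal for each classical output, all given by projectors in $\mathcal A_X$. A routine has *error* $\delta$ if, on every promised input, it aborts or fails a test of its goal with probability at most $\delta$. It is *exact* if $\delta=0$. All these operators are block diagonal, so it suffices to bound the error on each $\mathcal P_\lambda$ separately.

To *sort* $X$ is to arrange it into a canonical family. Consider an exact sorting routine, followed by the relabelling that makes its columns consecutive. By (R2), each Kraus operator with output sizes $\lambda'$ vanishes outside the sector $\lambda$, and there it has the form $\mathbb I\otimes|\eta_\lambda\rangle\langle v|$. By completeness, the channel that records only $\lambda$ is $\mathcal E_{\rm Schur}$. In particular, the output sizes are distributed as in a measurement of the shape.

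### A. Reducing to exact routines

In all our tasks, every promised shape contains a state that meets some goal.

**Lemma 1.** *(a) On promised inputs, a routine with error $\delta$ is within diamond distance $2\sqrt\delta$ of an exact routine for the same task.*

*(b) Suppose a protocol makes at most $M$ calls. Suppose also that, for every choice of exact routines for these calls, it respects their promises and has error at most $\delta_0$. With routines of error $\delta$, it has error at most $\delta_0+2M\sqrt\delta$.*

*Proof.* (a) Append a test of the goal. On failure or abort, measure the shape, reset the multiplicity subsystem to a state that meets a goal, and report that output. This is a routine, since $\mathcal A_X$ contains all matrix units of each $\mathcal P_\lambda$. By the gentle measurement lemma [15], the output moves by at most $(\sqrt{8\delta}+\delta)/2\le2\sqrt\delta$, also in the presence of a reference system.

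(b) Start from the exact routines given by (a) and replace them one at a time, last call first. Each replaced call receives a promised input, so each replacement costs at most $2\sqrt\delta$. ∎

Our routines are nested to constant depth and make $\mathrm{poly}(n/\epsilon)$ calls. All required errors are therefore inverse polynomial in $n/\epsilon$, and we may treat subroutines as exact. A faulty execution is aborted if it would exceed the cost proved for exact subroutines, so the cost bounds hold on every execution.

## IV. Unitary Schur sampling via exchanges

We use three operations, which are constructed in Sec. VI.

- A **column exchange** sorts the union of two columns.
- A **row exchange** is its dual.
- A **hook exchange** sorts the union of a column and a row. The result is one column and a set of single qudits, which again form a row.

Each costs $\widetilde O(N)$ tests on $N$ qudits. A column exchange repeats an *attempt* until one reports success, and each attempt succeeds with conditional probability at least $1/2$. The hook exchange calls Algorithm 1, which itself needs only column exchanges.

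### A. Algorithm 1

The input is a set of $N\ge2$ qudits of height at most $h$, given as $m$ columns. One may always take $h=N$, and one may always start from $N$ single qudits. Set
$$W=N\min\{m,\;2(h+1)\min\{h,\ln N\}\}.$$
For the current sizes $\mu$ and $i<j$, let $s_{ij}+1$ be the number of columns with size in $[\mu_j,\mu_i]$. Define the weights
$$w_{ij}=\frac{\mu_i+1}{\mu_i+s_{ij}}.$$

> **Algorithm 1.**
> 1. Draw a pair $i<j$ with probability proportional to $w_{ij}$ and exchange these columns. Each attempt adds $\mu_i+\mu_j$ to a *work* counter. Drop any empty column and reorder by size.
> 2. Repeat until one column remains or the work reaches $8W\ln(4N/\delta)$. Give an unfinished exchange at most $\lceil\log_2(4/\delta)\rceil$ further attempts, and abort if they all fail.

**Theorem 2.** *Algorithm 1 sorts its input with error $\delta$ using $O(W\log(2h)\log^2(N/\delta))=\widetilde O(N\min\{m,h\})$ SWAP tests.*

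### B. Algorithm 2

Theorem 2 is efficient when the columns are few, or when they are all short. The next lemma, proved in Appendix A using hook exchanges, handles long and short columns together when their sizes are well separated.

**Lemma 2.** *Let $L$ and $S$ be disjoint canonical families with at most $H^2$ qudits in total. Suppose every column of $L$ has size at least $10H$ and every column of $S$ has size at most $2H$. Then $L\cup S$ can be sorted with $\widetilde O(H^3)$ SWAP tests.*

> **Algorithm 2.** Start from single qudits and merge canonical families along a balanced binary tree. To merge two families with $N$ qudits in total and error $\delta$, set $H=\lceil\sqrt N\rceil$ and perform $\lceil\log_2(2N^2/\delta)\rceil$ rounds of the following.
> 1. Let $T$ consist of the columns larger than $H$, and $S$ of the others. Sort $T$ and $S$ separately by Algorithm 1.
> 2. Split $T$ into the family $L$ of columns of size at least $10H$ and the remainder $M$.
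> 3. With probability $1/2$, sort $M\cup S$ by Algorithm 1. Otherwise sort $L\cup S$ by Lemma 2.

**Theorem 3.** *Algorithm 2 sorts any $n$ qudits with error $\delta$ using $n^{3/2}\,\mathrm{polylog}(n/\delta)$ SWAP tests.*

## V. Analyzing the Protocol

Fix the shape $\lambda$ of the set being sorted. Then $\Phi=f(\lambda')-f(\mu)$ is a function of the classical record. One-step expectations below are conditioned on the entire history.

### A. Progress from sorting a subfamily

**Lemma 3.** *Sorting the subfamily with index set $I$ never increases $\Phi$. It decreases $\Phi$ in expectation by at least $\sum_{i<j\in I}\langle D_{ij}\rangle$. If $I=\{i,j\}$, the expected decrease is at least $\langle D_{ij}\rangle/w_{ij}$.*

*Proof.* Let $I=\{i_1<\dots<i_k\}$, with sizes $\mu_I$. Let $\nu\unrhd\mu_I$ be the new sizes, padded with zeros to length $k$. Put $\nu_r$ at position $i_r$. Summation by parts shows that $f$ increases by
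$$f(\nu)-f(\mu_I)+\sum_{r<k}(i_{r+1}-i_r-1)\sum_{l\le r}(\nu_l-\mu_{i_l}).\tag{5}$$
Both $f(\nu)-f(\mu_I)$ and the double sum are nonnegative, and reordering can only increase $f$ further. By Eq. (3) for the subfamily, $\mathbb E[f(\nu)-f(\mu_I)]=\sum_{i<j\in I}\langle D_{ij}\rangle$.

For a pair, first reorder columns of equal size so that the two positions differ by $s_{ij}$. With $x=\mu_i-\mu_j+e\le\mu_i$, expression (5) equals
$$e(x+s_{ij})\ge e(x+1)\,\frac{\mu_i+s_{ij}}{\mu_i+1}.$$
Taking expectations and using Eq. (2) finishes the proof. ∎

### B. Convergence of Algorithm 1

*Proof of Theorem 2.* We first show that at all times
$$\sum_{i<j}w_{ij}(\mu_i+\mu_j)\le W.\tag{6}$$
The bound $Nm$ holds because $w_{ij}\le1$ and the number of columns never grows. For the other bound, use $w_{ij}\le(h+1)/(s_{ij}+1)$. The denominator is at least $j-i+1$, and also at least the number of columns of size $\mu_j$. There are at most $h$ distinct sizes, so $\sum_{j>i}w_{ij}\le(h+1)\min\{h,\ln N\}$. Since $\mu_i+\mu_j\le2\mu_i$, Eq. (6) follows.

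Let $Z=\sum_{i<j}w_{ij}$, and ignore the cap on the last exchange for now. By Lemma 3 and Eq. (3), the value $\Phi^+$ after one exchange satisfies
$$\mathbb E\,\Phi^+\le(1-1/Z)\,\Phi.$$
The number $Y$ of attempts is dominated by a geometric variable with parameter $1/2$. Thus $\mathbb E e^{xY}\le e^x/(2-e^x)\le1+4x$ for $0\le x\le1/4$. Since $W\ge N$, Eq. (6) shows that the work $\omega$ of one exchange satisfies $\mathbb E e^{\omega/(4W)}\le1+1/Z$. By Cauchy–Schwarz,
$$\mathbb E\big[\sqrt{\Phi^+}\,e^{\omega/(8W)}\big]\le\sqrt\Phi .$$
Hence $\sqrt\Phi\,\exp[\text{total work}/(8W)]$ is a supermartingale with initial value at most $N$. The number of exchanges is bounded. Optional stopping and Markov's inequality give $\Pr(\Phi\ge1)\le\delta/4$ at termination. The cap adds error at most $\delta/4$.

The total work is $O(W\log(N/\delta))$, and each exchange involves at most $2h$ qudits. By Theorem 4 below, the only subroutine is singlet extraction, applied to sets of total size $O(\log(2h))$ times the work. By Lemmas 1 and 4, spending $O(\log(N/\delta))$ tests per qudit in each extraction adds error at most $\delta/2$. ∎

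### C. Convergence of Algorithm 2

*Proof of Theorem 3.* Each round of a merge starts with two canonical families. It also ends with two, namely $L$ and $M\cup S$, or $M$ and $L\cup S$.

In step 1, $T$ has at most $H$ columns. The set $S$ is a union of two canonical families of height at most $H$, so its height is at most $2H$ by (R1). Likewise, $M\cup S$ has height at most $12H$. Every call in a round therefore meets its promise and costs $\widetilde O(N^{3/2})$.

Step 1 does not increase $\Phi$. After it, $\langle D_{ij}\rangle=0$ for all pairs within $T$ and all pairs within $S$. Every other pair lies in $M\cup S$ or in $L\cup S$. By Lemma 3 and Eq. (3), step 3 reduces $\Phi$ by at least half in expectation. After the last round, $\Pr(\Phi\ge1)\le\delta/2$.

The sum of $N^{3/2}$ over the nodes of the tree is $O(n^{3/2})$. Composing the $n-1$ merges by Lemma 1 proves the claim. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $h=\tilde d$, or Theorem 3, with error $\epsilon^2/4$. By Lemma 1(a), the result is within distance $\epsilon$ of an exact sorting routine. Any such routine implements $\mathcal E_{\rm Schur}$. ∎

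## VI. Exchanges via SWAP tests

### A. Singlet extraction

Every two-row irrep of $\mathbb S_N$ occurs in $N$ qubits. For sets of height at most two we may therefore calculate as if the qudits were qubits. Shape $(N-p,p)$ then means total spin $N/2-p$, and an antisymmetric pair is a singlet. By (R3), on this shape
$$\sum_{\{u,v\}}(\mathbb I-P_{uv})=p(N+1-p).\tag{7}$$
*Singlet extraction* is the task of dividing such a set into singlets and one row.

**Lemma 4** (Ref. [8]). *Singlet extraction with error $\delta$ takes at most $\lceil2N\ln(N/\delta)\rceil$ SWAP tests.*

*Proof.* Test uniformly random pairs and remove each singlet found. If the remaining qubits have shape $(k-r,r)$, Eq. (7) shows that a test lowers $r$ by one with probability $r(k+1-r)/[k(k-1)]\ge r/(2N)$. After $t$ tests, $\mathbb E\,r\le Ne^{-t/(2N)}$. ∎

### B. Row and column exchanges

By duality it is enough to describe a row exchange. Extraction already reveals the shape. It remains to absorb the singlets into two rows. Fix $K=128$. One attempt proceeds as follows.

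> 1. Extract singlets from all $N$ qubits and put them in a pool. Call the remaining row $A$, and set $B=\emptyset$.
> 2. Perform at most $\lceil8K\ln(4N^2)\rceil$ rounds. Report success as soon as the pool is empty between rounds, and failure if the rounds run out. At the start of a round, let $a=|A|$, let $b=|B|$, and let $\ell$ be the number of pooled singlets. Set $k=\min\{\ell,\lceil(b+1)/K\rceil\}$ and $t=\lfloor a/k\rfloor$.
>
>    (a) *Clone.* Choose $k$ disjoint groups of $t$ qubits in $A$. Give each group $G$ its own singlet $(x,y)$ from the pool, and run extraction on $G\cup\{x\}$. If no singlet is found, add $x$ to $A$ and $y$ to $B$. Otherwise pool the singlet found, and let the other $t-1$ qubits together with $y$ replace $G$.
>
>    (b) *Purify.* Run extraction on $A$ and on $B$, moving $p$ and $q$ singlets, respectively, to the pool. If $p\ne q$, report failure.

**Theorem 4.** *With exact extraction, an attempt succeeds with probability at least $1/2$ on every state of height at most two. On success, $A$ and $B$ are rows that contain all $N$ qubits, and the shape is $(|A|,|B|)$. The sets passed to extraction have total size $O(N\log N)$. Hence a row or column exchange costs $\widetilde O(N)$ SWAP tests.*

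Both $p$ and $q$ can be large, but they are strongly correlated because total spin is conserved. Appendix B proves the theorem from an exact identity for their difference.

### C. Hook exchange

Let $A$ be a column of size $a$ and $B$ a row of size $b$. By Pieri's rule, their union is supported on the hooks of height $a$ and $a+1$. Call the pair *settled* if the height is $a$. Sorting the union means producing a settled pair.

Let $m=\min\{a,b\}$ and $K'=10^5$. If $m<K'$, a *trial* is one run of Algorithm 1. Otherwise let $J$ be the power of two in $(m/(2K'),\,m/K']$, and define a trial as follows.

> 1. Cut each of $A$ and $B$ into $J$ parts of sizes as equal as possible. Pair the parts into $J$ cells, and settle each cell by Algorithm 1.
> 2. Merge the cells in pairs, level by level, until one remains. To merge two cells, exchange their two columns and exchange their two rows. Each exchange leaves one block and at most one *stray* qudit. Absorb the strays one after the other, as follows.
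>
>    Exchange the column with the stray. If a stray remains, exchange the row with it. Alternate until none remains.

The alternation resembles the measurements of Marriott and Watrous [16] and the recovery stage of Ref. [9].

**Theorem 5.** *For each fixed hook shape, a trial returns a column and a row that are settled with probability at least $1/2$. A hook exchange costs $\widetilde O(a+b)$ SWAP tests.*

The proof is in Appendix C. There, being settled means that a certain fermionic mode is empty. Step 1 nearly empties this mode, and step 2 barely disturbs it.

## VII. Applications

### A. Quantum purity amplification

The optimal single-output QPA channel of Ref. [4] is $\mathcal E_{\rm Schur}$ followed by discarding all but the last qudit [9, 10]. Theorem 1 implements it with $\widetilde O(n\min\{d,\sqrt n\})$ SWAP tests. The same count holds for weak Schur sampling. If the input is $\rho^{\otimes n}$ with $\rho$ of rank at most $r$, its height is at most $r$, and $d$ can be replaced by $r$.

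### B. Optimal quantum cloning

Apply a row exchange to $N$ symmetric qubits together with $M-N$ singlets. Theorem 4 applies because the height is at most two. The result is the invariant isometry from spin $N/2$ into rows of sizes $M$ and $M-N$, which is unique up to a phase. Discarding the short row gives the optimal $N\to M$ cloner [17]. This channel, implemented by SWAP tests in Ref. [13], thus needs only $\widetilde O(M)$ of them.

## VIII. Discussion

We have answered the question of Ref. [9]: the number of SWAP tests can be made nearly linear in $d$, and it need not grow beyond $d\approx\sqrt n$. We have not optimized the constants, which are large, or the logarithms in Algorithm 2.

We do not have a matching lower bound. With the random seed fixed, $t$ tests have at most $2^t$ outcome strings. On a maximally mixed multiplicity state, each string contributes at most $1/\dim\mathcal P_\lambda$ to the fidelity with $|\eta_\lambda\rangle$. So $t\ge\log_2[(1-\epsilon)\dim\mathcal P_\lambda]$, but this bound is never more than $O(n\log n)$. Whether $\widetilde O(n)$ tests suffice for all $d$ remains open.

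## Appendix A: Sorting long and short columns

We prove Lemma 2. Let $q\le H$ be the number of columns of $L$. If $q=0$, there is nothing to do.

### 1. Forming rows

Cut $S$ into groups of $H$ consecutive columns, the last group possibly smaller. Each group is canonical and has width at most $H$. The dual of Algorithm 1 arranges each group into rows of size at most $H$, at total cost $\widetilde O(H^3)$.

The number of rows obtained from a group is its height. The first group has height at most $2H$. Each later group has height at most $1/H$ times the number of qudits in the preceding group. So there are at most $3H$ rows in all.

### 2. Random matchings

Pad the list of columns and rows with dummies to $4H$ entries. A *layer* draws a uniformly random perfect matching of this list. It applies a column exchange to each matched pair of columns, and a hook exchange to each matched column and row. A layer costs $\widetilde O(H^2)$ tests, and no row ever grows.

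Fix the shape $\lambda$ of the whole set $X$. Write $\lambda'=(\alpha,\tau)$, where $\alpha$ lists the first $q$ column lengths. Applying (R1) to the input gives $\alpha_q\ge10H$.

At any time, let $A_1,\dots,A_q$ be the columns, with sizes $\mu$ and union $L$. Let $B_j$ be the rows, with union $R$. Put $\Delta=|\alpha|-|\mu|$, so that $|R|=|\tau|+\Delta$. Define
$$U(\mu)=f(\mu)+(q-3H)|\mu|,\qquad \Psi=U(\alpha)-U(\mu).$$

By (R1) and (R2), any shape $\gamma$ of $L$ has at most $q$ columns and satisfies
$$\gamma'\unrhd\mu,\qquad \alpha_i\ge\gamma'_i\ge\alpha_i-3H\ge7H\quad(i\le q).$$
In particular $\mu_q\ge\gamma'_q\ge7H$. Adding a box to a column of size $z\ge7H$ at position $i\le q$ raises $U$ by
$$z-(i-1)+q-3H>(z+H)/2.\tag{A1}$$
Hence $U(\mu)\le U(\gamma')\le U(\alpha)$. So $\Psi$ is a nonnegative integer of size $O(H^4)$, and it vanishes only if $\mu=\alpha$.

For a column $A_i$ and a nonempty row $B_j$, set
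$$F_{ij}=|B_j|-\sum_{u\in A_i,\,v\in B_j}P_{uv}.$$
By (R3), $F_{ij}=0$ when their union has height $\mu_i$, and $F_{ij}=\mu_i+|B_j|$ when it has height $\mu_i+1$. A hook exchange therefore enlarges $A_i$ with probability $\langle F_{ij}\rangle/(\mu_i+|B_j|)$. By Eq. (A1), it raises $U$ by at least $\langle F_{ij}\rangle/2$ in expectation. By Eq. (5), a column exchange raises $U$ by at least $\langle D_{ij}\rangle$ in expectation.

We now bound the sum of these terms. Equation (3) gives $\sum D_{ij}=-C(L)-f(\mu)$, and by definition $\sum F_{ij}=q|R|-C(X)+C(L)+C(R)$. Also $-C(X)=f(\lambda')=f(\alpha)+f(\tau)-q|\tau|$. Therefore
$$\sum D_{ij}+\sum F_{ij}=f(\alpha)-f(\mu)+q\Delta+f(\tau)+C(R).$$
By (R1), every shape of $R$ contains $\tau'$ and has at most $3H$ rows. Its $\Delta$ additional boxes each have content at least $-3H$. Thus $\langle C(R)\rangle\ge-f(\tau)-3H\Delta$, and
$$\sum\langle D_{ij}\rangle+\sum\langle F_{ij}\rangle\ge\Psi.\tag{A2}$$

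The exchanges of a layer act on disjoint sets, so none affects the outcome distribution of another. Their gains add if we reorder the columns only at the end of the layer. Each pair is matched with probability at least $1/(4H)$. Equation (A2) then gives $\mathbb E\,\Psi^+\le(1-\frac1{8H})\Psi$. After $O(H\log(H/\delta))$ layers, $\mu=\alpha$ except with probability $\delta/2$.

### 3. Restoring the short columns

Finally, sort $R$ by Algorithm 1 with height bound $3H$. If $\mu=\alpha$, then $\Delta=0$ and $R$ has shape $\tau'$. The resulting columns have sizes $(\alpha,\tau)=\lambda'$, so they are canonical. Each of the three stages costs $\widetilde O(H^3)$ tests. ∎

## Appendix B: Analysis of the row exchange

We prove Theorem 4. Let $g$ be the size of $A$ after step 1, so the total spin is $g/2$. We will see that each round starts with rows $A$ and $B$ satisfying $a-b=g$. When the pool is empty, this says that the shape is $(a,b)$. Each round passes sets of total size at most $2N$ to extraction, which gives the size bound.

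Write $\boldsymbol\sigma_u$ for the Pauli vector of qubit $u$, and $\boldsymbol\sigma_G=\sum_{u\in G}\boldsymbol\sigma_u$. Then $\mathbb I-P_{uv}=(1-\boldsymbol\sigma_u\cdot\boldsymbol\sigma_v)/2$. At the start of a round, spins $a/2$ and $b/2$ are coupled to spin $(a-b)/2$. Hence
$$\langle\boldsymbol\sigma_u\cdot\boldsymbol\sigma_v\rangle=\begin{cases}1,&u\ne v\in A,\\-(1+2/a),&u\in A,\ v\in B.\end{cases}\tag{B1}$$

### 1. One cloner

On a row $G$ of size $t$, the symmetric projector of $G\cup\{x\}$ equals $(\mathbb I+\sum_{u\in G}P_{ux})/(t+1)$. Since $x$ is half of a singlet, $\langle P_{ux}\rangle=1/2$. Extraction therefore finds no singlet with probability $(t+2)/(2t+2)\ge1/2$. Otherwise it finds exactly one.

The set $G\cup\{x,y\}$ has spin $t/2$ throughout. If a singlet is found, the other $t$ qubits form a row. By Schur's lemma, the state is then unchanged up to relabelling.

If no singlet is found, the step applies the invariant isometry $V$ from spin $t/2$ into the product of spins $(t+1)/2$ and $1/2$. Put $\kappa=1/(t+2)$, so that $t\kappa=1-2\kappa$. The projection theorem for vector operators gives
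$$V^\dagger\boldsymbol\sigma_yV=-\kappa\,\boldsymbol\sigma_G,\qquad V^\dagger\boldsymbol\sigma_{G\cup\{x\}}V=(1+\kappa)\,\boldsymbol\sigma_G.\tag{B2}$$
Indeed, the scalar product of the spin of $y$ with the total spin is $-t/4$, and the squared total spin is $t(t+2)/4$.

### 2. One round

Condition on which groups are enlarged, and let $s\le k$ be their number. After purification the rows have sizes $a+s-2p$ and $b+s-2q$. They couple to spin $g/2$, so $q\le p$. Before purification, $A$ together with the $s$ qubits $y$ has spin $a/2$. The spin of $A$ is thus at least $(a-s)/2$, so
$$0\le q\le p\le s.\tag{B3}$$
If $p=q$, the relation $a-b=g$ is preserved. If $k=1$, the single group is all of $A$, and $p=q=0$.

Now assume $k\ge2$. Then $b\ge K$, and
$$s\le k\le 2b/K,\qquad \kappa\le k/a\le 2b/(Ka)\le1/64.\tag{B4}$$
We evaluate Eq. (7) on the enlarged sets $A$ and $B$ using Eqs. (B1) and (B2). The nonzero contributions to $\sum\langle\mathbb I-P_{uv}\rangle$ are as follows.

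| Pairs between | Number of terms | Contribution of each |
|---|---|---|
| two enlarged groups | $\binom s2$ | $2\kappa(t+1-\kappa)$ |
| an enlarged group and a qubit of $A$ outside these groups | $s(a-st)$ | $\kappa$ |
| two qubits $y$ | $\binom s2$ | $2\kappa(1-\kappa)$ |
| a qubit $y$ and an old qubit of $B$ | $sb$ | $\kappa-(1-2\kappa)/a$ |

With $\theta=s\kappa$, the first two lines and the last two lines sum to
$$\mathbb E[p(a+s+1-p)]=\theta(a+s+1-\theta)-s(1-\kappa^2),\tag{B5}$$
$$\mathbb E[q(b+s+1-q)]=\theta(b+s+1-\theta)-s(1-\kappa^2)+s(1-2\kappa)\frac ga.\tag{B6}$$
Subtracting, and using $a=b+g$, gives the identity
$$\mathbb E[(p-q)(b+s+1-p-q)]=g\Big[\theta-\mathbb Ep-\frac{s(1-2\kappa)}a\Big].\tag{B7}$$

The concave function $p(a+s+1-p)$ lies below its tangent at $\theta$. Equation (B5) therefore implies
$$\theta-\mathbb Ep\le\frac{s(1-\kappa^2)}{a+s+1-2\theta}\le\frac sa .$$
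So the right side of Eq. (B7) is at most $2gs\kappa/a$. By Eqs. (B3) and (B4), the random variable on the left is nonnegative, and it is at least $b/2$ whenever $p\ne q$. Hence
$$\Pr(p\ne q)\le\frac{4gs\kappa}{ab}\le\frac{8gs}{Ka^2}.\tag{B8}$$

Equations (B3)–(B5) also give $\mathbb Ep\le\theta(a+s+1)/(a+1)\le2\theta\le s/32$. Let $\Delta=s-2p$ be the growth of $A$. For $z=a$ or $z=b+1$, we have $z/2\le z+\Delta\le2z$. Thus
$$\mathbb E\frac{\Delta}{z+\Delta}\ge\frac s{2z}-\frac{4\,\mathbb Ep}z\ge\frac s{4z}.\tag{B9}$$
For $z=b+1$ this also holds when $k=1$, since then $\Delta=s\le1$.

### 3. Success probability

If $g=0$, Eq. (B8) shows that $p=q$ always. If $g>0$, Eqs. (B8) and (B9) give
$$\Pr(p\ne q)\le\frac{32}K\;\mathbb E\Big[\frac ga-\frac g{a+\Delta}\Big].$$
This inequality is trivially true when $k=1$. The right side telescopes over the rounds, and initially $g/a=1$. The probability that some round has $p\ne q$ is therefore at most $32/K=1/4$.

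To bound the number of rounds, let $\Lambda=\ell/(b+1)$. A round with $p=q$ replaces it by $\Lambda^+=(\ell-\Delta)/(b+1+\Delta)$. This expression is nonnegative in every round, so setting $\Lambda$ to zero after a failure only lowers it. Using $\mathbb Es\ge k/2$ and Eq. (B9),
$$\Lambda-\mathbb E\Lambda^+=\frac{\ell+b+1}{b+1}\,\mathbb E\frac{\Delta}{b+1+\Delta}\ge\frac{k(\ell+b+1)}{8(b+1)^2}\ge\frac{\Lambda}{8K}.$$
The last step uses $k\ge\min\{\ell,(b+1)/K\}$. Initially $\Lambda\le N$, and any nonzero value is at least $1/N$. The attempt therefore runs out of rounds with probability at most $1/4$. It succeeds with probability at least $1/2$.

A failed attempt preserves the shape, so it can simply be repeated. Allowing $O(\log(1/\delta))$ attempts and applying Lemmas 1 and 4 gives the stated cost. ∎

## Appendix C: Analysis of the hook exchange

We prove Theorem 5. Put $N=a+b$.

### 1. Fermionic description

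Let $V\subset\mathbb C^N$ be the space of vectors whose coordinates sum to zero. The hook irrep of height $k+1$ is $\bigwedge^kV$ [14], the space of $k$ fermions with modes in $V$. We fix $k$.

For real $v\in\mathbb R^N$, let $c(v)$ be the annihilation operator of the projection of $v$ onto $V$. It is linear in $v$, vanishes on constant vectors, and satisfies $\|c(v)\|\le\|v\|$. The operator $c(v)^\dagger c(v)$ commutes with every permutation that fixes $v$.

For a nonempty set $Y$, let $\mathbf 1_Y$ be its indicator vector, and let $V_Y\subseteq V$ consist of the vectors supported on $Y$. Permutations of $Y$ act trivially on the orthogonal complement of $V_Y$. So $Y$ has hook shape, with height one more than the number of fermions in $V_Y$. In particular, $Y$ is a column when $V_Y$ is full and a row when $V_Y$ is empty. The hook shape also explains why each exchange leaves at most one stray.

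If $Y$ is the union of a nonempty column $A_Y$ and a nonempty row $B_Y$, then
$$V_Y=V_{A_Y}\oplus V_{B_Y}\oplus\mathbb Cw_Y,\qquad w_Y=\mathbf 1_{A_Y}-\frac{|A_Y|}{|Y|}\mathbf 1_Y.$$
The pair is therefore settled exactly when $c(w_Y)$ annihilates the state.

### 2. Absorbing a stray

Suppose an exchange with the column $A_Y$ leaves a stray $z$. Then the unit mode $u\propto\mathbf 1_{\{z\}}-\mathbf 1_{A_Y}/|A_Y|$ is empty. The following exchange with the row $B_Y$ leaves a stray only if the unit mode $v\propto\mathbf 1_{\{z\}}-\mathbf 1_{B_Y}/|B_Y|$ is occupied. Since $\langle u,v\rangle\ge1/2$, this has probability
$$\|c(v)\psi\|^2=\|c(v-\langle u,v\rangle u)\psi\|^2\le3/4.$$
An absorption thus reaches its $r$th exchange with probability at most
$$\pi_r=(3/4)^{\lfloor(r-1)/2\rfloor},\qquad\text{and}\qquad \sum_{r\ge1}\sqrt{\pi_r}<15.\tag{C1}$$

### 3. Success probability

Assume $m\ge K'$, since otherwise the trial always settles the pair. After step 1, colour the qudits in columns black and those in rows white. A stray keeps its colour until it is about to be exchanged with a block of the other colour, when it is recoloured. Let $Z$ be the black set, and define
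$$\Gamma=\big(\mathbb E\,\|c(\mathbf 1_Z)\psi\|^2\big)^{1/2},$$
where $\psi$ is the normalized conditional state and the expectation is over histories.

*Initial value.* Summing over the cells $Y$,
$$\mathbf 1_Z=\frac aN\mathbf 1+\sum_Yw_Y+\sum_Y\Big(\frac{|A_Y|}{|Y|}-\frac aN\Big)\mathbf 1_Y .$$
The first two terms contribute nothing to $c(\mathbf 1_Z)\psi$, because every cell is settled. Before settling, $|A_Y|$ is within one of $a|Y|/N$, and settling changes it by at most one. The last term therefore has squared norm at most $\sum_Y4/|Y|\le4J$. So $\Gamma\le2\sqrt J$ after step 1.

*Growth.* Every exchange in step 2 acts on qudits of one colour. Its Kraus operators commute with $c(\mathbf 1_Z)^\dagger c(\mathbf 1_Z)$, so it leaves $\Gamma$ unchanged. By the triangle inequality, recolouring a random number $\xi$ of qudits at once raises $\Gamma$ by at most $\sqrt{\mathbb E\xi}$.

Run the $j$ merges of one level synchronously, absorbing all first strays and then all second strays. Before the $r$th exchange of an absorption, each merge that is still active recolours at most one qudit. By Eq. (C1), the level raises $\Gamma$ by at most $2\sum_r\sqrt{j\pi_r}\le30\sqrt j$. The infinite sum is legitimate because absorptions end almost surely and $\|c(\mathbf 1_Z)\|$ is bounded. Summing over $j=J/2,J/4,\dots,1$ and adding the initial value gives
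$$\Gamma\le75\sqrt J.\tag{C2}$$

*Final value.* At the end, $Z$ is the column. Its size $a'$ and the initial size $a$ both lie in $\{k,k+1\}$. The projection of $\mathbf 1_Z$ onto $V$ is the mode $w$ of the final pair, and
$$\|w\|^2=\frac{a'(N-a')}N\ge\frac{m-1}2\ge\frac m4 .$$
This mode is empty if $a'=k+1$ and occupied if $a'=k$. By Eq. (C2),
$$\Pr(\text{not settled})\le\frac{4\cdot75^2J}m\le\frac{22500}{K'}<\frac12 .$$

### 4. Amplification and cost

Run $r=\lceil\log_2(8/\delta)\rceil$ trials in succession and record the largest column size seen. Then run at most $r$ further trials, stopping as soon as that size is reached. Except with probability $2\cdot2^{-r}\le\delta/4$, the recorded size is $k+1$ and is reached again, so the final pair is settled.

Each input to Algorithm 1 has a column or a row of size at most $2K'+1$. Its height or its number of columns is therefore bounded by a constant. By Theorem 2, step 1 costs $\widetilde O(N)$ tests, and so does a trial with $m<K'$.

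Cap each absorption at $O(\log(N/\delta))$ exchanges. By Eq. (C1) and a union bound, this adds error at most $\delta/4$. Each of the $O(\log N)$ levels then costs $\widetilde O(N)$ tests by Theorem 4. Lemma 1 completes the proof. ∎
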